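\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,mathptmx,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\im}{\operatorname{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Nrm}[2]{\Bigl\|#1\Bigr\|_{#2}}
\newcommand{\norm}[2]{\|#1\,|\,#2\|}

\begin{document}
\title[Type $1,1$ operators without maximal functions]{Domains of type $1,1$
operators: a proof without maximal functions\\
Domaines des op\'erateurs de type $1,1$: une preuve sans fonctions maximales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.\/}
We give an elementary proof of Johnsen's theorem that type $1,1$ operators of
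order $d$ map $F^d_{p,1}$ to $L_p$ for $1\le p<\infty$ and $B^d_{\infty,1}$ to
$L_\infty$, and that the sum exponent $1$ cannot be raised. The bounds follow
from integration by parts, the chain rule and H\"older's inequality. Neither a
paradifferential splitting nor a maximal inequality is needed.
}

{\small
{\bf R\'esum\'e.\/}
Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Johnsen selon lequel
les op\'erateurs de type $1,1$ et d'ordre $d$ envoient $F^d_{p,1}$ dans $L_p$,
$1\le p<\infty$, et $B^d_{\infty,1}$ dans $L_\infty$, l'exposant $1$ \'etant
optimal. Elle n'utilise ni d\'ecomposition paradiff\'erentielle ni
in\'egalit\'e maximale.
}

\section{Introduction}\label{intr-sect}

A function $a\in C^\infty(\Rn\times\Rn)$ belongs to $S^d_{1,1}$, $d\in\R$, when
$|D^\alpha_\xi D^\beta_x a(x,\xi)|\le
C_{\alpha\beta}(1+|\xi|)^{d-|\alpha|+|\beta|}$ for all $\alpha$, $\beta$.
It acts on Schwartz functions by
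\begin{equation}
  a(x,D)u(x)=(2\pi)^{-n}\int e^{\im x\cdot\xi}a(x,\xi)\hat u(\xi)\,d\xi,
  \qquad u\in\mathcal S(\Rn).
  \label{op-eq}
\end{equation}
Such an operator need not be bounded on $L_2$ when $d=0$, as Ching \cite{Chi72}
discovered. By work of Stein and Meyer it does map $H^{s+d}_p$ to $H^s_p$ if
$s>0$ and $1<p<\infty$; see \cite{Mey80}. The best domain at $s=0$, within the
Besov and Triebel--Lizorkin scales, was found by Johnsen
\cite[Thm.~1.1]{Joh04}, \cite{Joh05}. The purpose of this note is to give a
simpler proof of his result. We state it using the norm
\[
  |a|_d=\max_{|\alpha|\le n+1}\ \sup_{x,\xi}\
  (1+|\xi|)^{|\alpha|-d}\,|D^\alpha_\xi a(x,\xi)|.
\]

\begin{theorem}[Johnsen]\label{main-thm}
Let $d\in\R$.

{\rm(i)} For every $a\in S^d_{1,1}$, the operator \eqref{op-eq} extends to
bounded maps
\begin{align}
  a(x,D)&\colon F^d_{p,1}(\Rn)\to L_p(\Rn),\qquad 1\le p<\infty,
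  \label{F-eq}\\
  a(x,D)&\colon B^d_{\infty,1}(\Rn)\to L_\infty(\Rn).
  \label{B-eq}
\end{align}
Their norms are at most $C|a|_d$, with $C$ independent of $a$.

{\rm(ii)} There is one symbol $a\in S^d_{1,1}$ such that, for all
$1\le p\le\infty$ and $1<q\le\infty$, the map
$a(x,D)\colon\mathcal S(\Rn)\to\mathcal D'(\Rn)$ is discontinuous both for the
$F^d_{p,q}$-norm and for the $B^d_{p,q}$-norm on $\mathcal S(\Rn)$.
\end{theorem}

In \cite{Joh04,Joh05}, part (i) is obtained by splitting $a(x,D)$ into three
paradifferential series. These are estimated by means of Marschall's inequality
\cite{Mar96} and the vector-valued maximal theorem of Fefferman and Stein
\cite{FS71}, and the third series also needs Taylor's formula and a summation
lemma. The later account in \cite[Sect.~6.4]{Joh11b} replaces Marschall's
inequality by the pointwise estimates of \cite{Joh11a}, but it keeps the
splitting and still relies on the Hardy--Littlewood maximal function.

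Here only $u$ is decomposed. The image of its $k$th dyadic block is dominated by
a convolution with
\[
  \omega_k(z)=2^{kn}(1+2^k|z|)^{-n-1},\qquad k=0,1,2,\dots,
\]
and these convolutions are summed by the next inequality. We write
$\kappa=\int\omega_k\,dz$, a finite number that does not depend on $k$.

\begin{proposition}\label{sum-prop}
If $1\le p<\infty$ and $f_0,f_1,\dots$ are non-negative measurable functions on
$\Rn$, then
\begin{equation}
  \Nrm{\sum_k\omega_k*f_k}{p}\le
  \kappa\,p\,2^{(n+1)(p-1)}\,\Nrm{\sum_k f_k}{p}.
  \label{sum-ineq}
\end{equation}
\end{proposition}

Up to the constant, \eqref{sum-ineq} is a known consequence of the maximal
theorem; see Remark~\ref{hist-rem}. We prove it directly in a few lines, by
ordering the contributions to $\sum\omega_k*f_k(x)$ according to their distance
from $x$. No covering lemma, interpolation or duality enters.

The extension in (i) will be a single series, \eqref{def-eq} below. Since
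$\mathcal S$ is not dense in $B^d_{\infty,1}$, it is worth checking that this
gives the operator considered in \cite{Joh04}. The check is not used in the
proof of the theorem.

\begin{proposition}\label{same-prop}
Let $a\in S^d_{1,1}$, and let $u\in F^d_{p,1}$, $1\le p<\infty$, or
$u\in B^d_{\infty,1}$. Then the three paradifferential series that define
$a(x,D)u$ in \cite{Joh04} converge in $\mathcal D'(\Rn)$, and their total equals
\eqref{def-eq}.
\end{proposition}

The second theorem of \cite{Joh04}, which includes H\"ormander's twisted
diagonal condition, is a separate result and is not treated here.

\section{The proofs}\label{pf-sect}

We use the dyadic partition of \cite{Joh04,Joh05}. Fix
$\Psi\in C^\infty_0(\Rn)$ with $0\le\Psi\le1$, equal to $1$ for
$|\xi|\le\frac{11}{10}$ and to $0$ for $|\xi|\ge\frac{13}{10}$. Let
$\Psi_k=\Psi(2^{-k}\cdot)$ for $k\ge0$ and $\Psi_k=0$ for $k<0$. For $k\ge0$ put
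\[
  \Phi_k=\Psi_k-\Psi_{k-1},\qquad
  \tilde\Phi_k=\Psi_{k+1}-\Psi_{k-2},\qquad u_k=\Phi_k(D)u.
\]
Then $\tilde\Phi_k\Phi_k=\Phi_k$, and $2^{k-2}\le1+|\xi|\le2^{k+2}$ on
$\supp\tilde\Phi_k$. The spaces consist of the $u\in\mathcal S'(\Rn)$ with
finite norms
\[
  \norm{u}{F^d_{p,q}}=\bigl\|\,\nrm{(2^{kd}u_k)_k}{\ell_q}\bigr\|_p
  \quad(p<\infty),\qquad
  \norm{u}{B^d_{p,q}}=\bigl\|(2^{kd}\nrm{u_k}{p})_k\bigr\|_{\ell_q};
\]
see \cite{Tri83}. For $q<\infty$, the norm of $F^d_{\infty,q}$ is the supremum of
$(|Q|^{-1}\int_Q\sum_{k\ge l}2^{kdq}|u_k|^q\,dx)^{1/q}$ over all $l\ge0$ and all
dyadic cubes $Q$ of side $2^{-l}$, and
$F^d_{\infty,\infty}=B^d_{\infty,\infty}$; see \cite{FJ90}. Below, $c$ denotes
constants that depend only on $n$, $d$ and $\Psi$.

\begin{proof}[Proof of Proposition~\ref{sum-prop}]
We may assume that $F=\sum f_k$ is in $L_p$ and, by monotone convergence, that
only finitely many $f_k$ are non-zero. As $\omega_k\in L_1\cap L_\infty$, the
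function $H=\sum\omega_k*f_k$ is then finite everywhere and lies in $L_p$. The
case $p=1$ is Tonelli's theorem, so let $p>1$.

Fix $x$ and set
\[
  \rho(z)=\sum_k\omega_k(x-z)f_k(z),\qquad
  m(r)=\int_{|x-z|\ge r}\rho(z)\,dz.
\]
Polar coordinates show that $m$ is absolutely continuous, with
$-m'(r)=\int_{|x-y|=r}\rho\,dS(y)$ a.e. It decreases from $m(0)=H(x)$ to $0$, so
the chain rule gives
\begin{equation}
  H(x)^p=-\int_0^\infty p\,m(r)^{p-1}m'(r)\,dr
        =p\int m(|x-y|)^{p-1}\rho(y)\,dy.
  \label{chain-eq}
\end{equation}
If $|x-z|\ge|x-y|$, then $|y-z|\le2|x-z|$, and hence
$\omega_k(x-z)\le2^{n+1}\omega_k(y-z)$ for every $k$. Therefore
$m(|x-y|)\le2^{n+1}H(y)$. With $A=p\,2^{(n+1)(p-1)}$, formula \eqref{chain-eq}
now yields
\begin{equation}
  H(x)^p\le A\sum_k\int\omega_k(x-y)f_k(y)H(y)^{p-1}\,dy.
  \label{key-ineq}
\end{equation}
Integration in $x$ and H\"older's inequality give
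\[
  \nrm{H}{p}^p\le\kappa A\int FH^{p-1}\,dy
  \le\kappa A\,\nrm{F}{p}\nrm{H}{p}^{p-1}.
\]
Since $\nrm{H}{p}<\infty$, this proves \eqref{sum-ineq}.
\end{proof}

For $a\in S^d_{1,1}$ and $u\in\mathcal S'(\Rn)$, the action of $a(x,D)$ on the
block $u_k$ is, as usual, that of the symbol $a\tilde\Phi_k\in S^{-\infty}$:
\begin{equation}
  a(x,D)u_k(x)=\int K_k(x,x-y)u_k(y)\,dy,\qquad
  K_k(x,z)=(2\pi)^{-n}\int e^{\im z\cdot\xi}a(x,\xi)\tilde\Phi_k(\xi)\,d\xi.
  \label{block-eq}
\end{equation}
The first integral exists because $K_k(x,\cdot)\in\mathcal S$ and $u_k$ has
polynomial growth.

\begin{lemma}\label{ker-lem}
One has $|K_k(x,z)|\le c|a|_d\,2^{kd}\omega_k(z)$. Consequently
\begin{equation}
  |a(x,D)u_k(x)|\le c|a|_d\,g_k(x),\qquad\text{where}\quad
  g_k=\omega_k*(2^{kd}|u_k|).
  \label{block-ineq}
\end{equation}
\end{lemma}

\begin{proof}
Let $|\alpha|\le n+1$. By Leibniz' rule,
$|D^\alpha_\xi(a\tilde\Phi_k)|\le c|a|_d\,2^{k(d-|\alpha|)}$, and
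$\supp\tilde\Phi_k$ has measure at most $c2^{kn}$. Integration by parts
therefore gives
\[
  |(2^kz)^\alpha K_k(x,z)|
  \le 2^{k|\alpha|}\int|D^\alpha_\xi(a\tilde\Phi_k)|\,d\xi
  \le c|a|_d\,2^{k(d+n)}.
\]
Now sum over $\alpha$ and use
$(1+|w|)^{n+1}\le c\sum_{|\alpha|\le n+1}|w^\alpha|$ with $w=2^kz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
(i) Let $G=\sum_kg_k$. For $1\le p<\infty$, Proposition~\ref{sum-prop} with
$f_k=2^{kd}|u_k|$ gives the first of the following estimates, and the triangle
inequality gives the second:
\begin{equation}
  \nrm{G}{p}\le\kappa\,p\,2^{(n+1)(p-1)}\norm{u}{F^d_{p,1}},\qquad
  \nrm{G}{\infty}\le\kappa\,\norm{u}{B^d_{\infty,1}}.
  \label{G-ineq}
\end{equation}
So for $u$ in either space, \eqref{block-ineq} shows that
\begin{equation}
  a(x,D)u:=\sum_{k=0}^\infty a(x,D)u_k
  \label{def-eq}
\end{equation}
converges absolutely a.e., and that $|a(x,D)u|\le c|a|_d\,G$. By \eqref{G-ineq},
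this linear map has the bounds claimed in \eqref{F-eq} and \eqref{B-eq}.

If $u\in\mathcal S$, Fubini's theorem shows that the sum over $k\le N$ in
\eqref{def-eq} is the integral \eqref{op-eq} with $\Psi_N\hat u$ in place of
$\hat u$. Dominated convergence then shows that \eqref{def-eq} extends
\eqref{op-eq}.

(ii) We use Ching's symbol, in the form given in \cite[Sect.~2]{Joh05}:
\[
  a(x,\xi)=\sum_{k=1}^\infty2^{kd}e^{-\im2^kx_1}\Phi_k(\xi).
\]
At most two terms are non-zero at any point. Moreover $D^\alpha_\xi D^\beta_x$
of the $k$th term is $O(2^{k(d-|\alpha|+|\beta|)})$, and it is supported where
$1+|\xi|$ is comparable to $2^k$. Hence $a\in S^d_{1,1}$.

Choose $v\in\mathcal S\setminus\{0\}$ with
$\supp\hat v\subset\{|\xi|\le\frac1{10}\}$, and define Schwartz functions
\[
  w_N(x)=\frac1N\sum_{k=1}^N2^{-kd}e^{\im2^kx_1}v(x).
\]
The $k$th term has its spectrum in
$\{\frac{19}{20}2^k\le|\xi|\le\frac{21}{20}2^k\}$, where $\Phi_k=1$ and all other
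$\Phi_j$ vanish. So this term equals $\Phi_k(D)w_N$, and the remaining blocks of
$w_N$ are zero. It follows that
\[
  a(x,D)w_N=\sum_{k=1}^N2^{kd}e^{-\im2^kx_1}\Phi_k(D)w_N=v
  \qquad\text{for every }N.
\]
On the other hand, $2^{kd}|\Phi_k(D)w_N|=|v|/N$ for $1\le k\le N$. Thus the norm
of $w_N$ in $B^d_{p,q}$ or $F^d_{p,q}$ is at most $N^{1/q-1}\nrm{v}{p}$. This
includes $F^d_{\infty,q}$, since a mean value over a cube is bounded by the
supremum. For $q>1$ we conclude that $w_N\to0$ in all these spaces, whereas
$a(x,D)w_N=v$ does not tend to $0$ in $\mathcal D'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{same-prop}]
The series of \cite{Joh04} have the terms $a_{j,k}(x,D)u_k$, $j,k\ge0$, where
$a_{j,k}=(\Phi_j(D_x)a)\tilde\Phi_k$. Their $N$th partial sums are taken over
the pairs with $\max(j,k)\le N$ and, respectively, $j\le k-2$, $|j-k|\le1$ and
$j\ge k+2$.

Put $a^m=\Psi_m(D_x)a$, $T^m_k=a^m(x,D)u_k$ and $T_k=a(x,D)u_k$. Then
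$a_{j,k}(x,D)u_k=T^j_k-T^{j-1}_k$, so the three partial sums telescope to
\begin{equation}
  \sum_{k\le N}T^{k-2}_k,\qquad
  \sum_{k\le N}\bigl(T^{\min(k+1,N)}_k-T^{k-2}_k\bigr),\qquad
  \sum_{k\le N-2}\bigl(T^N_k-T^{k+1}_k\bigr).
  \label{three-eq}
\end{equation}
For $m\ge0$, the symbol $a^m$ is the convolution in $x$ of $a$ with the
approximate identity $2^{mn}(\mathcal F^{-1}\Psi)(2^m\cdot)$. Hence
$|a^m|_d\le c|a|_d$, and $a^m\to a$ pointwise. Lemma~\ref{ker-lem} gives
$|T^m_k|\le c|a|_d\,g_k$. Dominated convergence in the two integrals of
\eqref{block-eq} gives $T^m_k(x)\to T_k(x)$ as $m\to\infty$, for all $x$ and $k$.

At every point where $G=\sum g_k$ is finite, dominated convergence for series
now shows that the sums \eqref{three-eq} tend to
\[
  \sum_kT^{k-2}_k,\qquad\sum_k(T^{k+1}_k-T^{k-2}_k),\qquad
  \sum_k(T_k-T^{k+1}_k).
\]
They are bounded by $c|a|_d\,G$, which is locally integrable by \eqref{G-ineq},
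so they also converge in $\mathcal D'$. The three limits add up to $\sum_kT_k$,
which is \eqref{def-eq}.
\end{proof}

\begin{remark}\label{hist-rem}
The ingredients above have the following antecedents. Lemma~\ref{ker-lem} is the
standard dyadic kernel estimate, cf.\ \cite[Ch.~VII]{Ste93}, and
\eqref{block-ineq} is close to the pointwise estimates of \cite{Joh11a}. Taking
$L_p$-norms term by term in \eqref{def-eq} gives Bourdaud's bound
$B^0_{p,1}\to L_p$ \cite{Bou88}. Johnsen \cite[Sect.~2]{Joh05} already used the
unsplit series on $F^0_{p,1}$ for symbols of the special form
$\sum m_k(x)\Phi_k(\xi)$, for which no convolution has to be estimated. The
counterexample in (ii) is also taken from there, except that we use equal
weights in $w_N$.

Inequalities such as \eqref{sum-ineq} are usually deduced by duality from the
Hardy--Littlewood theorem; see e.g.\ \cite[Sect.~3.2]{GLV16}. That route gives a
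better constant for large $p$. The model for \eqref{key-ineq} is the
`integration by parts' inequality for potentials of a single kernel, for which
see Verbitsky and Wheeden \cite{VW98} and Grigor'yan and Verbitsky
\cite[Sect.~2]{GV20}. The comparison $|y-z|\le2|x-z|$ is familiar from the weak
maximum principle for radially decreasing kernels, cf.\
\cite[Sect.~2.6]{AH96}. What is used here is that ordering by distance treats all
the kernels $\omega_k$ at once. The contribution of this note is the resulting
proof of Theorem~\ref{main-thm}.
\end{remark}

\end{document}
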